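\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbf J}
\newcommand{\D}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\title{Maximal deficiency indices of Dirac operators with point
interactions and of block Jacobi matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budyka and Malamud gave a condition under which a $2p\times2p$ Dirac operator
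with point interactions, and the associated block Jacobi matrix, have
deficiency indices $(p,p)$. We give a short proof of their theorem. Up to a
bounded summand, each of these operators has an explicit Hilbert--Schmidt left
inverse. This yields the indices and the discreteness of all selfadjoint
extensions at once, under a weaker condition in which sums of the intensities
replace products. One formula for the entries of the Jacobi matrix has to be
corrected, and we show that the statement fails otherwise. Short proofs of
their selfadjointness and discreteness tests for general block Jacobi matrices
are included.
\end{abstract}

\section{Introduction}

A block Jacobi matrix $\J$ acts on sequences of vectors in $\C^p$ by
\[
(\J f)_n=\cB_{n-1}^*f_{n-1}+\cA_nf_n+\cB_nf_{n+1},\qquad n\ge0,\quad \cB_{-1}:=0,
\]
where $\cA_n=\cA_n^*\in\C^{p\times p}$ and the $\cB_n\in\C^{p\times p}$,
$n\ge0$, are invertible. We write $\J^0$ for its restriction to finite
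sequences, and $\J$ also for the closure of $\J^0$ in $l^2(\mathbb N_0;\C^p)$.
The deficiency indices satisfy $n_\pm(\J)\le p$ \cite{Krein}, and they vanish
under Carleman's condition $\sum\|\cB_n\|^{-1}=\infty$ \cite{Ber}. The opposite
extreme $n_\pm(\J)=p$ was studied by Kostyuchenko and Mirzoev
\cite{KM98,KM01}; see also the survey \cite{BMM}.

A source of such matrices is the Dirac expression
\[
\D=-ic\,\sigma\frac{d}{dx}+\frac{c^2}{2}\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\qquad \sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad c>0,
\]
with point interactions at $X=\{x_n\}$, where $0=x_0<x_1<\cdots\to b$. Put
$d_n=x_n-x_{n-1}$. Let $\alpha=\{\alpha_n\}_1^\infty$ and
$\beta=\{\beta_n\}_1^\infty$ be sequences of Hermitian $p\times p$ matrices,
and let
\begin{equation}\label{E}
E_n=\begin{pmatrix}I&0\\-\frac ic\alpha_n&I\end{pmatrix}
\qquad\text{or}\qquad
E_n=\begin{pmatrix}I&ic\beta_n\\0&I\end{pmatrix}.
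\end{equation}
Consider the functions $f=(f_I,f_{II})^\top$ that belong to $W^{1,2}$ on each
$(x_{n-1},x_n)$, vanish near $b$, and satisfy
\begin{equation}\label{bc}
f_{II}(0+)=0,\qquad f(x_n+)=E_nf(x_n-),\quad n\ge1.
\end{equation}
The closure of $\D$ on this domain in $L^2((0,b);\C^{2p})$ is the
Gesztesy--\v Seba realization $\D_{X,\alpha}$ or $\D_{X,\beta}$, respectively
\cite{GS}. Carlone, Malamud and Posilicano \cite{CMP} associated Jacobi
matrices with these operators. In the block case they are $\J_{X,\alpha}$ and
$\J_{X,\beta}$, given by \eqref{entries} below.

The following is the main theorem of Budyka and Malamud on these operators.
For $\D_{X,\alpha}$ with $p=1$ it goes back to \cite[Theorem 5.11]{CMP}.

\begin{theorem}[{\cite[Theorems 5.2, 5.7, Corollaries 5.3, 5.8,
Propositions 6.1, 6.8]{BM}}]\label{main}
Let $\gamma=\alpha$, $\theta=1/c$, or let $\gamma=\beta$, $\theta=c$. If
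\begin{equation}\label{prod}
\sum_{n\ge1}d_{n+1}\prod_{k=1}^{n}\bigl(1+\theta\|\gamma_k\|\bigr)^2<\infty,
\end{equation}
then $n_\pm(\D_{X,\gamma})=n_\pm(\J_{X,\gamma})=p$, and all selfadjoint
extensions of these operators have discrete spectrum.
\end{theorem}

Here $\J_{X,\alpha}$ is the boundary operator of $\D_{X,\alpha}$, up to the
signs of its off-diagonal entries, as intended in \cite{BM}. The matrix printed
there has different odd diagonal entries, and for it the assertion is false
(Section \ref{misprint}).

We prove Theorem \ref{main} under the condition
\begin{equation}\label{sum}
\sum_{n\ge0}d_{n+1}\bigl(1+\|S_n\|\bigr)^2<\infty,
\qquad S_n:=\gamma_1+\dots+\gamma_n,\quad S_0:=0.
\end{equation}
It follows from \eqref{prod}, because
$1+\theta\|S_n\|\le\prod_{k\le n}(1+\theta\|\gamma_k\|)$. It is strictly
weaker, as $\gamma_n=I$, $d_n=n^{-4}$ shows.

The idea is to work at the spectral parameter $0$ rather than $\pm i$. Once the
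bounded mass term is dropped, the solutions at $0$ are step functions, and the
operator is inverted by one integration. Condition \eqref{sum} makes this
inverse a Hilbert--Schmidt operator.

Section \ref{abstract} contains the one lemma that we need. Theorem \ref{main}
is proved in Section \ref{dirac} for Dirac operators and, independently, in
Section \ref{jacobi} for Jacobi matrices. Section \ref{general}, which is not
used elsewhere, treats the tests of \cite{BM} for general matrices. Section
\ref{compare} discusses earlier work.

\medskip\noindent\textbf{Notations.}
$\cS_q$, $0<q\le\infty$, are the Schatten ideals; $\cS_\infty$ consists of the
compact operators. A symmetric operator \emph{has $\cS_q$-resolvents} if
$(\widetilde T-i)^{-1}\in\cS_q$ for each of its selfadjoint extensions
$\widetilde T$. All these extensions then have discrete spectrum.

\begin{center}\large\bf Part I. Abstract results\end{center}

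\section{Symmetric operators with a bounded left inverse}\label{abstract}

We use two textbook facts about a closed densely defined symmetric operator $T$
\cite[Ch.~VIII]{AG}. First, if $\|Tf\|\ge\varepsilon\|f\|$ on $\dom T$ for some
$\varepsilon>0$, then $n_\pm(T)=\dim(\ran T)^\perp$. Second, adding a bounded
selfadjoint operator does not change $n_\pm(T)$.

\begin{lemma}\label{lem}
Let $T^0$ be a densely defined symmetric operator with closure $T$, and let
$V=V^*$ be bounded. Suppose that $KT^0f=f$ for some bounded $K$ and all
$f\in\dom T^0$. Then
\[
n_\pm(T+V)=\dim(\ran T^0)^\perp .
\]
If this number is finite and $K\in\cS_q$, then $T+V$ has $\cS_q$-resolvents.
\end{lemma}

\begin{proof}
By closure, $KTf=f$ on $\dom T$. Thus $\|f\|\le\|K\|\,\|Tf\|$, and the two
facts give the indices. Let $R$ be the resolvent at $i$ of a selfadjoint
extension of $T+V$. For $g=(T+V-i)f$ we have
\[
Rg=f=KTf=K\bigl(I+(i-V)R\bigr)g .
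\]
So $R$ agrees with an $\cS_q$ operator on a subspace of finite codimension.
\end{proof}

\section{Selfadjointness and discreteness of general block Jacobi matrices}
\label{general}

Assume that every $\cA_n$ is invertible. Write $\J^0=\cA+\cK$ on finite
sequences, where $\cA=\diag\{\cA_n\}$ is selfadjoint on its maximal domain and
$\cK$ is the off-diagonal part. Replacing finitely many $\cB_n$ by zero is a
bounded selfadjoint perturbation. It preserves the domain, the indices and the
Schatten class of the resolvents.

Fix $N\ge0$ and put $r_n^+=\|\cA_n^{-1}\cB_n\|$,
$r_n^-=\|\cA_n^{-1}\cB_{n-1}^*\|$,
\[
a_1=\sup_{n\ge N}(r_n^++r_n^-),\qquad a_2=\sup_{n\ge N}(r_n^++r_{n+2}^-),
\qquad a=\min\{a_1,a_2\}.
\]

\begin{theorem}\label{sa}
$(i)$ If $a\le1$, then $\J=\J^*$, and $\dom\cA$ is a core for $\J$.

$(ii)$ If $a<1$, then $\dom\J=\dom\cA$. If also $\cA^{-1}\in\cS_q$, then
$(\J-i)^{-1}\in\cS_q$.
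\end{theorem}

\begin{proof}
Set $\cB_0=\dots=\cB_N=0$. Let $Q=\cA^{-1}\cK$, and let $M$ be the scalar
matrix formed by the norms of the blocks of $Q$. Either all row sums or all
column sums of $M$ are at most $a$. Hence the blocks of $Q^k$ have norm at most
$a^k$. They lie on $2k+1$ diagonals, so $\|Q^k\|\le(2k+1)a^k$. In particular,
$Q$ is bounded. Since $\J^0=(I+Q^*)\cA$ on finite sequences, $\dom\cA$ is
contained in $\dom\J$ and is a core for $\J$.

$(i)$ Suppose $\J^*f=\pm if$ with $f\ne0$, and put $\varphi_n=\|f_n\|\to0$.
Then $(Qf)_n=-f_n\pm i\cA_n^{-1}f_n$, a vector of squared norm
$\varphi_n^2+\|\cA_n^{-1}f_n\|^2$. Thus $(M\varphi)_n\ge\varphi_n$, strictly
where $\varphi_n>0$. If the row sums are at most $1$, this fails at a maximum
of $\varphi$. If the column sums are at most $1$, it contradicts
$\sum_{n\le m}\bigl((M\varphi)_n-\varphi_n\bigr)\le\varphi_{m+1}\to0$.

$(ii)$ The spectral radius of $Q$ is at most $a<1$, so $I+Q^*$ is boundedly
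invertible and $\dom\J=\dom\cA$. Finally,
$(\J-i)^{-1}=\cA^{-1}\cdot\cA(\J-i)^{-1}$, and the last factor is bounded.
\end{proof}

\begin{theorem}\label{disc}
Let $\cA^{-1}$ be bounded and put
$t_n=\||\cA_n|^{-1/2}\cB_n|\cA_{n+1}|^{-1/2}\|$. If
$\limsup(t_n+t_{n+1})<1$, then $n_+(\J)=n_-(\J)$. If also $\cA^{-1}\in\cS_q$,
then $\J$ has $\cS_q$-resolvents.
\end{theorem}

\begin{proof}
Replace finitely many $\cB_n$ by zero so that $\sup(t_n+t_{n+1})<1$. By Schur's
test, $L=|\cA|^{-1/2}\cK|\cA|^{-1/2}$ has norm less than $1$. Since
$\J^0=|\cA|^{1/2}(\operatorname{sgn}\cA+L)|\cA|^{1/2}$, Lemma \ref{lem} applies
with
\[
K=|\cA|^{-1/2}(\operatorname{sgn}\cA+L)^{-1}|\cA|^{-1/2}.
\]
The indices are finite, and $K\in\cS_q$ when $|\cA|^{-1/2}\in\cS_{2q}$.
\end{proof}

\begin{remark}
The hypothesis $a_1a_2\le1$ of \cite[Theorem 2.2]{BM} implies $a\le1$. Each
hypothesis of \cite[Theorem 3.2]{BM} implies $a<1$, and each hypothesis of
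\cite[Theorem 3.3]{BM} implies that of Theorem \ref{disc}. The last two results
of \cite{BM} also assert invertibility at $0$. That part does not hold in
general: for $p=1$, $\cB_n=1$ and $\cA_n=-n-\frac1{n+1}$, the selfadjoint
operator $\J$ annihilates $\{1/n!\}$.
\end{remark}

\begin{center}\large\bf Part II. Operators with point interactions\end{center}

\section{Dirac operators with maximal deficiency indices}\label{dirac}

\begin{theorem}\label{thD}
Let $\gamma=\alpha$ or $\gamma=\beta$ satisfy \eqref{sum}. Then
$n_\pm(\D_{X,\gamma})=p$, and $\D_{X,\gamma}$ has $\cS_2$-resolvents.
\end{theorem}

\begin{proof}
Let $V$ be the mass term, and let $T^0=-ic\,\sigma\,d/dx$ on the domain
described in \eqref{bc}. Define the step function
\[
\Phi(x)=E_n\cdots E_1\quad\text{on }(x_n,x_{n+1}),\qquad
\Phi(x)=I\quad\text{on }(0,x_1).
\]
This product is the matrix \eqref{E} with $S_n$ in place of $\gamma_n$. Hence
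$\Phi^*\sigma\Phi=\sigma$, and \eqref{sum} gives $\|\Phi(\cdot)\|\in L^2(0,b)$.

Write $f=\Phi y$. The jump conditions in \eqref{bc} say that $y$ is continuous.
So $f\in\dom T^0$ exactly when $y\in W^{1,2}((0,b);\C^{2p})$, $y$ vanishes near
$b$, and $y_{II}(0)=0$. For such $f$,
\begin{equation}\label{key}
\Phi^*T^0f=-ic\,\sigma y'.
\end{equation}
Integrating \eqref{key} from $x$ to $b$ gives
\begin{equation}\label{inv}
f(x)=\frac1{ic}\int_x^b\Phi(x)\,\sigma\,\Phi(t)^*\,(T^0f)(t)\,dt .
\end{equation}
The kernel is square integrable, so $T^0$ has a left inverse $K\in\cS_2$.

Now let $g\in L^2$ and write $g=\Phi w$. By \eqref{key},
\[
(T^0f,g)=-ic\int_0^b(\sigma y',w)\,dx .
\]
This vanishes for all $y\in C_0^\infty$ only if $w$ is constant. For constant
$w$ it equals $ic\,(y_I(0),w_{II})$. Therefore $(\ran T^0)^\perp$ consists of
the functions $\Phi\,(h,0)^\top$, $h\in\C^p$, all of which lie in $L^2$. Its
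dimension is $p$, and Lemma \ref{lem} completes the proof.
\end{proof}

\section{Associated Jacobi matrices with maximal deficiency indices}
\label{jacobi}

Put $\nu(x)=cx/\sqrt{1+c^2x^2}$, $\kappa_n=\nu(d_n)/d_n$ and $\alpha_0=0$.
Consider the entries
\begin{equation}\label{entries}
\begin{aligned}
\cA_{2j}&=\frac{\alpha_j}{d_{j+1}},&\qquad
\cA_{2j+1}&=-\kappa_{j+1}^2\Bigl(\frac{\beta_{j+1}}{d_{j+1}}+I\Bigr),\\
\cB_{2j}&=\frac{\kappa_{j+1}}{d_{j+1}}\,I,&
\cB_{2j+1}&=\frac{\kappa_{j+1}}{\sqrt{d_{j+1}d_{j+2}}}\,I .
\end{aligned}
\end{equation}
They define $\J_{X,\alpha}$ when $\beta=0$, and $\J_{X,\beta}$ when $\alpha=0$.
Under \eqref{sum} we have $d_n\to0$, so $\kappa_n\to c$. The proof uses only
$0<\inf\kappa_n\le\sup\kappa_n<\infty$. It therefore also covers the simplified
matrices $\J'_{X,\gamma}$ of \cite{BM}, in which $\kappa_n=c$.

\begin{theorem}\label{thJ}
Let $\gamma=\alpha$ or $\gamma=\beta$ satisfy \eqref{sum}. Then
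$n_\pm(\J_{X,\gamma})=p$, and $\J_{X,\gamma}$ has $\cS_2$-resolvents.
\end{theorem}

\begin{proof}
Let $V=\diag\{0,-\kappa_1^2I,0,-\kappa_2^2I,\dots\}$, which is bounded, and let
$T^0=\J^0_{X,\gamma}-V$. Let $g$ be the result of applying the matrix of $T^0$
to an arbitrary sequence $f$. Rescale by
\begin{align*}
f_{2j}&=(-1)^jd_{j+1}^{1/2}\,u_j,&
f_{2j+1}&=(-1)^jd_{j+1}^{1/2}\kappa_{j+1}^{-1}\,v_j,\\
g_{2j}&=(-1)^jd_{j+1}^{-1/2}\,\xi_j,&
g_{2j+1}&=(-1)^jd_{j+1}^{-1/2}\kappa_{j+1}\,\eta_j .
\end{align*}
With $v_{-1}=0$, the rows of the matrix become
\begin{equation}\label{rows}
\xi_j=v_j-v_{j-1}+\alpha_ju_j,\qquad \eta_j=u_j-u_{j+1}-\beta_{j+1}v_j .
\end{equation}
For finite $f$, summing \eqref{rows} gives
\begin{align*}
u_k&=\sum_{j\ge k}\eta_j,&
v_k&=\sum_{j>k}\bigl((S_j-S_k)\eta_j-\xi_j\bigr)&&\text{if }\gamma=\alpha,\\
v_k&=-\sum_{j>k}\xi_j,&
u_k&=\sum_{j\ge k}\bigl(\eta_j-(S_j-S_k)\xi_j\bigr)&&\text{if }\gamma=\beta .
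\end{align*}
Thus $f=Kg$, where the block of $K$ taking $(g_{2j},g_{2j+1})$ to
$(f_{2k},f_{2k+1})$ has norm at most $C\rho_k\rho_j$, with
$\rho_j=d_{j+1}^{1/2}(1+\|S_j\|)$. By \eqref{sum}, $K\in\cS_2$.

The space $(\ran T^0)^\perp$ consists of the $f\in l^2$ for which $g=0$. By
\eqref{rows}, $g=0$ means that $u_j=h\in\C^p$ for all $j$, with $v_j=-S_jh$ if
$\gamma=\alpha$ and $v_j=0$ if $\gamma=\beta$. All these $f$ lie in $l^2$ by
\eqref{sum}. So the dimension is $p$, and Lemma \ref{lem} applies.
\end{proof}

Theorems \ref{thD} and \ref{thJ} prove Theorem \ref{main}. The same left
inverse handles perturbed matrices.

\begin{corollary}\label{pert}
Assume \eqref{sum}. Let $\widehat\J$ be a block Jacobi matrix with entries
$\widehat\cA_n,\widehat\cB_n$, and put $G_0=I$,
$G_n=\widehat\cB_{n-1}^*(\cB_{n-1}^*)^{-1}$, where $\cA_n,\cB_n$ are the
entries of $\J_{X,\gamma}$. Suppose that the sequences
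\[
G_n,\qquad G_n^{-1},\qquad \widehat\cA_n-G_n\cA_n,\qquad
\widehat\cB_n-G_n\cB_n
\]
are bounded. Then $n_\pm(\widehat\J)=p$, and $\widehat\J$ has
$\cS_2$-resolvents.
\end{corollary}

\begin{proof}
Take $T^0$ and $K$ from the last proof, let $T$ be the closure of $T^0$, and
put $G=\diag\{G_n\}$. The hypotheses give $\widehat\J=GT+W$ on $\dom T$, with
$W$ bounded. Hence
\[
\widehat\J\pm i=\bigl(G+(W\pm i)K\bigr)T .
\]
The first factor is Fredholm of index $0$, and $T$ is injective with closed
range of codimension $p$. So the injective operators $\widehat\J\pm i$ have
ranges of codimension $p$. As in Lemma \ref{lem}, the resolvent $R$ at $i$ of a
selfadjoint extension agrees with $KG^{-1}(I+(i-W)R)\in\cS_2$ on
$\ran(\widehat\J-i)$.
\end{proof}

The matrices $\widehat\J_{X,\gamma}$ of \cite[Theorems 6.3, 6.9]{BM}, formed
from \eqref{entries}, have $\widehat\cB_n=\cB_n(I+\cB_n')$ with $\cB_n'$
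Hermitian, so $G_n=I+\cB'_{n-1}$. Conditions (i), (ii) and (iii) of those
theorems bound, respectively, $G_n^{\pm1}$, $\widehat\cB_n-G_n\cB_n$ and
$(\widehat\cA_n-G_n\cA_n)^*$. Thus Corollary \ref{pert} covers both theorems.

\section{Comparison with known results}\label{compare}

\subsection{Comparison with earlier proofs}

The proof in \cite{BM} starts from a description of $\D_{X,\alpha}^*$. It
solves the defect equation by exponentials on each interval and derives a
recursion for their coefficients. One induction controls the rank of the
solution and another its growth. The result is then carried over to Jacobi
matrices by a regularized boundary triplet. None of these steps is needed
above, and discreteness comes from the same formula as the indices.

The principle behind our proof is classical. Testing the limit circle case at
one real point goes back to Weyl and Hamburger. It was developed for first
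order systems by Kogan and Rofe-Beketov \cite{KRB} and by Lesch and Malamud
\cite[Section 5.3]{LM}, and for block Jacobi matrices in \cite{KM98}. After our
substitutions, the values of the indices could also be deduced from those
criteria. The substitution $f=\Phi y$ is a step-function version of the gauge
transformation in \cite{KRB,LM}, and \eqref{inv} is variation of constants.
Absorbing a singular potential into its primitive is the quasi-derivative
device of Savchuk and Shkalikov \cite{SS}. For Hilbert--Schmidt resolvents in
the limit circle case see, for example, \cite{Yaf}. The contribution here is to
apply these ideas directly to the massless operator, where everything is
explicit. Later conditions for maximal indices appear in \cite{BMP}. We have
not compared them with \eqref{sum} and claim no priority for that condition.

In Section \ref{general}, the factorization proving Theorem \ref{disc} is the
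one in \cite{BM}, and the scalar discreteness test is due to Chihara and to
Cojuhari and Janas (see \cite[Remark 3.6]{BM}). The proof of Theorem \ref{sa}
combines the usual diagonal dominance argument with the standard bound for
powers of a band matrix. The matrices $G_n$ come from \cite[Theorem 4.1]{BM}.

\subsection{The diagonal of $\J_{X,\alpha}$}\label{misprint}

In \cite{CMP,BM} the odd diagonal entries of $\J_{X,\alpha}$ are printed as
$-\nu(d_n)d_n^{-2}I$, whereas \eqref{entries} has $-\nu(d_n)^2d_n^{-2}I$. The
latter is what the boundary triplet of \cite[Theorem A.4]{BM} produces. Indeed,
put $\zeta=icf_{II}(x_n-)$. The second component of $\Gamma_0^{(n)}f$ is
$\nu(d_n)^{-1}d_n^{3/2}\zeta$. The second component of $\Gamma_1^{(n)}f$ is
$-\nu(d_n)d_n^{-1/2}\zeta$ plus terms in $f_I$. The ratio of the two
coefficients is $-\nu(d_n)^2d_n^{-2}$. This is also the entry of the matrix
$\J_{X,\beta}$ of \cite{BM} at $\beta=0$, where the two Dirac operators
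coincide. The correction cannot be avoided.

\begin{proposition}
Let $p=1$, $\alpha=0$ and $d_n=n^{-2}$, so that \eqref{prod} holds. The matrix
with the printed diagonal is selfadjoint.
\end{proposition}

\begin{proof}
Its odd diagonal entries are $-\kappa_n/d_n$. So it acts by \eqref{rows} with
$\alpha=0$ and $\beta_n=\kappa_n^{-1}\ge1/c$. The choice $v_j=1$,
$u_j=-\sum_{k=1}^{j}\kappa_k^{-1}$ for $j\ge0$ gives $g_n=0$ for all $n\ge1$.
But $|f_{2j}|\ge j/(c(j+1))$, so $f\notin l^2$. For a scalar Jacobi matrix that
is not selfadjoint, every solution of the rows $n\ge1$ lies in $l^2$, at every
value of the spectral parameter \cite[Section 1.3]{Akh}.
\end{proof}

\end{document}
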